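\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}

\title{Sign changes of Fourier Integrals\\ and Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By a theorem of Sturm \cite{Sturm} and Hurwitz \cite{Hurwitz}, a real
$2\pi$-periodic function $f\neq 0$ with no harmonics of order less than $m$
changes sign at least $2m$ times per period.

For trigonometric polynomials one can argue as follows. Write
$f(x)=\Re p(e^{ix})$, where the polynomial $p$ is divisible by $z^m$.
If there are only $2k<2m$ sign changes, take a real trigonometric polynomial
$T(e^{ix})$ of degree $k$ with $T(e^{ix})f(x)\geq 0$. Then $G=Tp$ is a non-zero
polynomial, $G(0)=0$, and $\Re G\geq 0$ on the unit circle. For $\epsilon>0$,
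the image of the circle under $G+\epsilon$ lies in the right half-plane, so by
the Argument Principle $G$ omits the value $-\epsilon$ in the unit disc.
This is impossible for small $\epsilon$, because $G$ is an open map.

Eremenko and Novikov \cite{EN,EN1} proved an analog of the Sturm--Hurwitz
theorem for Fourier integrals. We show that their theorem can be obtained by
the argument above, with Green's formula in place of the Argument Principle.

We first recall the setting of \cite{EN}. A function $f$ such that
\begin{equation}\label{exp}
f(x)e^{-\delta|x|}\in L^1(\R)\quad\mbox{for every}\quad\delta>0
\end{equation}
has the Carleman transforms
$$F^+(z)=\int_{-\infty}^0f(t)e^{-itz}dt,\qquad
F^-(z)=-\int_0^\infty f(t)e^{-itz}dt,$$
defined for $\Im z>0$ and for $\Im z<0$, respectively.
\vspace{.1in}

\noindent
{\bf Definition 1}. {\em The interval $(-a,a)$ is a spectral gap of a function
$f$ with property $(\ref{exp})$ if $F^+$ and $F^-$ are restrictions of one
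function holomorphic in $(\C\backslash\R)\cup(-a,a)$.}
\vspace{.1in}

For real $f$, the {\em number of sign changes} $s(r,f)$ is the least degree of a
real polynomial $P\neq 0$ such that $Pf\geq 0$ almost everywhere on $(0,r)$.
It is infinite if there is no such polynomial. If $f$ changes sign in the
everyday sense at the points $x_1,\ldots,x_n$, one takes $P=\pm\prod(x-x_j)$.

By a {\em Beurling--Malliavin weight} we mean a function $\omega\geq 1$ on $\R$
with
$$\int\frac{\omega(x)}{1+x^2}\,dx<\infty,$$
such that either $\omega$ is uniformly continuous, or $e^\omega$ extends to an
entire function of exponential type.

\begin{theorem}\label{main} {\rm (Eremenko and Novikov)}
Suppose that $f$ is real, measurable, not zero almost everywhere, and
\begin{equation}\label{growth}
\int|f(x)|e^{-\lambda\omega(x)}dx<\infty
\end{equation}
for some Beurling--Malliavin weight $\omega$ and some $\lambda>0$.
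If $(-a,a)$ is a spectral gap of $f$, then
\begin{equation}\label{dens}
\liminf_{r\to\infty}\frac{s(r,f)}{r}\geq\frac{a}{\pi}.
\end{equation}
\end{theorem}
These weights satisfy $\omega(x)=o(|x|)$, so condition (\ref{exp}) in
Definition~1 is no additional restriction.

The plan is the following. Section 2 describes the earlier proofs and the
origin of the ideas used here. In section 3 we pass to integrable $f$, as in
\cite{EN}, by the theorems of Beurling--Malliavin and Paley--Wiener.
In section~4 we derive the asymptotics of the Cauchy integral of $f$ from
Nevanlinna's representation. Section 5 contains the main step, an inequality
for the number of sign changes of an arbitrary integrable function, and
Theorem~\ref{main} follows from it by a change of scale. Apart from the three
classical theorems just named, the proof is self-contained.

\section{History and related results}

Inequality (\ref{dens}) goes back to Logan \cite{Logan}, who conjectured it and
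established it for bounded functions with bounded spectrum. The question also
appears as a problem of Grinevich in \cite[1996-5]{Arnold}. Estimates in terms
of other densities of the sign changes are due to Levin
\cite[Appendix II]{Levin} and to Ostrovskii and Ulanovskii \cite{OU}.

The proof in \cite{EN} represents $f$ as the real part of a function $h$
holomorphic in the upper half-plane, and follows $\arg h$ along the real line
with the help of Nevanlinna's factorization and Kolmogorov's inequality for the
Hilbert transform. This is done for real analytic $f$ with simple zeros. Most of
the work goes into removing that assumption by means of the heat flow. One needs
estimates of logarithmic integrals which are uniform in time, and a study of the
nodal domains of solutions of the heat equation.

A shorter proof, for finite measures, was found by Mitkovski and Poltoratski
\cite{MP}. Following a method of de Branges, they use the Krein--Milman theorem
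to replace the given measure by an extreme one with the same gap and the same
constraints on the sign. Then they prove that an extreme measure is discrete,
and study its support by the theory of entire functions. With deeper tools
they also obtain a more precise statement than (\ref{dens}), which we do not
recover.

The proof below counts the sign changes of an integrable $f$ directly. It needs
no smoothing of $f$, no Hilbert transform, no extreme measures, and no theorem
on the zeros of entire functions.

Several of its ingredients are old. Multiplication by a polynomial with the same
sign changes as $f$ comes from the orthogonality proof of the Sturm--Hurwitz
theorem \cite{Hurwitz}, \cite[II-141]{PS}. The use of $\arg h$ comes from
\cite[III-184]{PS}. The reduction in section 3, and the idea of applying
Nevanlinna's representation to $h$, are taken from \cite{EN}. Lemma~\ref{asymp}
is a known integral form of the theorem of Ahlfors and Heins \cite{AH}; see
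\cite[\S 16.1]{Hormander}. Applying the Laplacian to such asymptotics is a
standard way of finding the density of zeros of a holomorphic function
\cite{Azarin,Hormander}. The step that we have not found in the literature is
Proposition~\ref{count}, which makes this method count sign changes.

\section{Reduction to integrable functions}

The weight enters only through the multiplier theorem of Beurling and
Malliavin \cite{BM}, \cite[vol.~II]{Koosis}: {\em if $\omega$ is a
Beurling--Malliavin weight and $\tau>0$, then $|g_0|\leq e^{-\omega}$ on $\R$ for
some entire function $g_0\not\equiv 0$ of exponential type at most $\tau$.}

\begin{lemma}\label{reduce}
Let $f$ be as in Theorem~$\ref{main}$, and $0<b<a$. Then there is a function
$g$, positive almost everywhere, such that $gf\in L^1$ and the Fourier transform
$$\widehat{gf}(\xi)=\int g(x)f(x)e^{-i\xi x}dx$$
vanishes on $(-b,b)$.
\end{lemma}

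{\em Proof}. Put $\eta=a-b$, fix an integer $N\geq\lambda$, and take $g_0$
corresponding to $\tau=\eta/(2N+2)$. The entire function
$$g(z)=\left(\frac{\sin\tau z}{z}\right)^2
\left(g_0(z)\overline{g_0(\overline z)}\right)^N$$
has type at most $\eta$, and is positive on $\R$ outside a discrete set.
We have $gf\in L^1$ by (\ref{growth}). Since $g\in L^2$, the Paley--Wiener
theorem gives $g(x)=\int_{-\eta}^\eta\gamma(t)e^{itx}dt$ with an integrable
$\gamma$.

Let $f_\delta(x)=f(x)e^{-\delta|x|}$. By Definition 1,
$$\widehat{f_\delta}(\xi)=F^+(\xi+i\delta)-F^-(\xi-i\delta)\to 0,
\quad\delta\to 0+,$$
uniformly on compact subsets of $(-a,a)$. So for $|\xi|<b$, dominated
convergence and Fubini's theorem give
$$\widehat{gf}(\xi)=\lim_{\delta\to 0+}\widehat{gf_\delta}(\xi)
=\lim_{\delta\to 0+}\int_{-\eta}^\eta\gamma(t)\widehat{f_\delta}(\xi-t)\,dt=0.$$
\hfill$\Box$\vspace{.1in}

{\em Remark}. If $f(x)(1+x^2)^{-N}\in L^1$ for some $N$, for example if $f$ is
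bounded, one can take $g_0(z)=(\sin\tau z)/z$, and the multiplier theorem is not
needed.

\section{Preliminaries on the Cauchy integral}

We write $z=x+iy$ and $D_r=\{z:|z|<r,\ y>0\}$. For a real function $f\neq 0$ in
$L^1$ we put
\begin{equation}\label{defh}
h(z)=\frac{1}{\pi i}\int\frac{f(t)\,dt}{t-z}
=\frac{1}{\pi}\int_0^\infty\hat f(\xi)e^{i\xi z}d\xi,\quad y>0.
\end{equation}
Then $\Re h$ is the Poisson integral of $f$, and in particular $h\not\equiv 0$.
Splitting $f$ into its positive and negative parts, we get $h=h_1-h_2$ with
$\Re h_j\geq 0$. The functions $q_j=1/(1+h_j)$ are bounded, and
$h=(q_2-q_1)/(q_1q_2)$.

So we can use Nevanlinna's representation (see \cite[vol.~I, Ch.~III]{Koosis},
or \cite[Ch.~II]{Garnett} for the disc): {\em if a holomorphic function
$h\not\equiv 0$ in the upper half-plane is a ratio of two bounded holomorphic
functions, and $z_k$ are its zeros, then
\begin{equation}\label{nev}
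\log|h(z)|=-cy-\sum_k\log\left|\frac{z-\overline{z}_k}{z-z_k}\right|
+\int\frac{y\,d\sigma(t)}{|z-t|^2},
\end{equation}
where $c$ is a real number, $\sigma$ is a real measure on $\R$, and}
\begin{equation}\label{conv}
\sum_k\frac{\Im z_k}{1+|z_k|^2}+\int\frac{d|\sigma|(t)}{1+t^2}<\infty.
\end{equation}

\begin{lemma}\label{asymp}
The function $\log|h|$ is integrable over every $D_r$, and
\begin{equation}\label{mean}
\iint_{D_r}\bigl|\log|h(z)|+cy\bigr|\,dx\,dy=o(r^3),\quad r\to\infty.
\end{equation}
If $\hat f$ vanishes on $(-b,b)$, then $c\geq b$.
\end{lemma}

{\em Proof}. For $\Im w\geq 0$ put $K(z,w)=y/(|z-w||z-\overline w|)$.
From $\log t\leq t-1$ and $|z-\overline w|^2-|z-w|^2=4y\,\Im w$ we obtain
$$0\leq\log\left|\frac{z-\overline w}{z-w}\right|
\leq\frac{|z-\overline w|-|z-w|}{|z-w|}\leq 4K(z,w)\,\Im w.$$
Let $\nu$ be the sum of $|\sigma|$ and the point masses $4\Im z_k$ at the
points $z_k$. Then (\ref{nev}) gives
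$$\bigl|\log|h(z)|+cy\bigr|\leq\int K(z,w)\,d\nu(w).$$
For $z\in D_r$ we use the estimate $K\leq 1/|z-w|$ if $|w|\leq 2r$, and
$K\leq 4r/|w|^2$ if $|w|>2r$. In both cases the integral of $K$ over $D_r$ is at
most $Cr^3/(r^2+|w|^2)$, with an absolute constant $C$. Hence the left side of
(\ref{mean}) does not exceed
$$Cr^3\int\frac{d\nu(w)}{r^2+|w|^2}.$$
The last integral is finite by (\ref{conv}), and tends to zero by dominated
convergence. This proves (\ref{mean}).

If $\hat f=0$ on $(-b,b)$, then (\ref{defh}) gives $|h(z)|\leq\|f\|_1e^{-by}$
for $y\geq 1$. So $\log|h|+cy\leq(c-b)y+\log\|f\|_1$ for $y\geq 1$, which is
incompatible with (\ref{mean}) if $c<b$.
\hfill$\Box$

\section{Counting the sign changes}

Let us call a smooth function $\psi:\C\to[0,1]$ a {\em cut-off for} $(0,r)$ if
it has compact support in the disc $|z-r/2|<r/2$, is even in $y$, and does not
depend on $y$ when $|y|$ is small. We denote by
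$$V(\psi)=\int|\psi_x(x)|\,dx$$
its variation on the real line. The following inequality does not require a
spectral gap.

\begin{proposition}\label{count}
Let $f\neq 0$ be a real function in $L^1$, and let $h$ be defined by
$(\ref{defh})$. Then for every cut-off $\psi$ for $(0,r)$,
\begin{equation}\label{key}
\pi s(r,f)\geq-\iint_{y>0}\log|h|\,\Delta\psi\,dx\,dy-\frac{\pi}{2}V(\psi).
\end{equation}
\end{proposition}

{\em Proof}. We may assume that $s(r,f)$ is finite. Let $P$ be a real polynomial
of degree $s(r,f)$ with $Pf\geq 0$ almost everywhere on $(0,r)$, and put $G=Ph$.
Then
$$G(z)=\frac{1}{\pi i}\int_0^r\frac{P(t)f(t)}{t-z}\,dt+\frac{Q(z)}{\pi i},$$
where
$$Q(z)=\int_0^r\frac{P(z)-P(t)}{t-z}f(t)\,dt
+P(z)\int_{\R\backslash(0,r)}\frac{f(t)\,dt}{t-z}.$$
The real part of the first term in $G$ is the Poisson integral of a non-negative
function, so $\Re G\geq\Im Q/\pi$. The function $Q$ is holomorphic in the strip
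$0<x<r$ and real on $(0,r)$.

Fix a compact interval $J\subset(0,r)$ which contains the projection of the
support of $\psi$, and let $0<\epsilon<1$. By what we have just said, there is
$\delta\in(0,\epsilon)$ such that
\begin{equation}\label{right}
\Re G>-\epsilon\quad\mbox{on the segment}\quad J+i\delta.
\end{equation}
We take $\delta$ so small that $\psi_y=0$ for $|y|\leq\delta$.

Consider the function
$$u=\log\max\{|G+2\epsilon|,\,\epsilon\},$$
which is continuous and subharmonic in the upper half-plane. Near the segment
$J+i\delta$ we have $\Re(G+2\epsilon)>\epsilon$ by (\ref{right}). So there
$u=\log|G+2\epsilon|$ is harmonic, and has a conjugate function
$\theta=\arg(G+2\epsilon)$ with $|\theta|<\pi/2$.

Now we apply Green's formula in the half-plane $y>\delta$. As
$\psi\Delta u\geq 0$, and $\psi_y=0$ on the boundary, it gives
$$\iint_{y>\delta}u\,\Delta\psi\,dx\,dy\geq\int_J\psi(x)u_y(x+i\delta)\,dx.$$
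(The formula for smooth functions suffices here: radial mollifications of $u$
are subharmonic, agree with $u$ near the segment, and tend to $u$ locally
uniformly.) Since $u_y=-\theta_x$, integration by parts yields
\begin{equation}\label{green}
\iint_{y>\delta}u\,\Delta\psi\,dx\,dy\geq
\int_J\psi_x(x)\theta(x+i\delta)\,dx\geq-\frac{\pi}{2}V(\psi).
\end{equation}

Let $\epsilon\to 0$. Then $\delta\to 0$ and $u\to\log|G|$ pointwise. The
triangle inequality shows that
$$|G|/3\leq\max\{|G+2\epsilon|,\,\epsilon\}\leq|G|+2.$$
So $|u|\leq\bigl|\log|G|\bigr|+\log 3$, which is integrable over $D_r$ by
Lemma~\ref{asymp}. By dominated convergence, (\ref{green}) becomes
\begin{equation}\label{limit}
\iint_{y>0}\bigl(\log|P|+\log|h|\bigr)\Delta\psi\,dx\,dy
\geq-\frac{\pi}{2}V(\psi).
\end{equation}
Finally, $|P|$ and $\psi$ are even in $y$, and $(2\pi)^{-1}\Delta\log|P|$ is the
counting measure of the zeros $\zeta_j$ of $P$. Therefore
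$$\iint_{y>0}\log|P|\,\Delta\psi\,dx\,dy
=\frac12\iint_{\C}\log|P|\,\Delta\psi\,dx\,dy
=\pi\sum_j\psi(\zeta_j)\leq\pi s(r,f).$$
Together with (\ref{limit}), this proves (\ref{key}).
\hfill$\Box$\vspace{.1in}

{\em Completion of the proof of Theorem $\ref{main}$}.
Let $0<b<a$. Multiplication by the function $g$ of Lemma~\ref{reduce} does not
change $s(r,f)$, so we may assume that $f\in L^1$, $f\neq 0$, and $\hat f=0$ on
$(-b,b)$.

Fix a cut-off $\psi$ for $(0,1)$. Then $\psi_r(z)=\psi(z/r)$ is a cut-off for
$(0,r)$, with $V(\psi_r)=V(\psi)$ and $\sup|\Delta\psi_r|=O(r^{-2})$. We apply
(\ref{key}) to $\psi_r$. By (\ref{mean}), replacing $\log|h|$ with $-cy$ changes
the integral by $o(r)$. Integrating by parts, we get
$$\pi s(r,f)\geq c\iint_{y>0}y\,\Delta\psi_r\,dx\,dy-o(r)
=cr\int_0^1\psi(x)\,dx-o(r).$$
Here $c\geq b$ by Lemma~\ref{asymp}. The last integral can be made as close to
$1$ as we wish, by taking for $\psi$ a product of a bump function in $x$ and a
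narrow bump function in $y$. So the lower limit in (\ref{dens}) is at least
$b/\pi$, and it remains to let $b\to a$.
\hfill$\Box$\vspace{.1in}

{\em Remark}. Nothing in sections 4 and 5 changes if the integrable function $f$
is replaced by a finite real measure. So the same argument proves (\ref{dens})
for such measures, which is the form of the theorem stated in \cite{MP}.

\begin{thebibliography}{99}

\bibitem{AH} L. Ahlfors and M. Heins, Questions of regularity connected with the
Phragm\'en--Lindel\"of principle, Ann. of Math., 50 (1949) 341--346.

\bibitem{Arnold} V. I. Arnold (ed.), Arnold's problems, Springer, Berlin, 2004.

\bibitem{Azarin} V. S. Azarin, On the asymptotic behavior of subharmonic
functions of finite order, Mat. Sbornik, 108 (1979) 147--167.

\bibitem{BM} A. Beurling and P. Malliavin, On Fourier transforms of measures
with compact support, Acta Math., 107 (1962) 291--309.

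\bibitem{EN} A. Eremenko and D. Novikov, Oscillation of Fourier integrals with a
spectral gap, J. Math. Pures Appl., 83 (2004) 313--365; arXiv:math/0301060.

\bibitem{EN1} A. Eremenko and D. Novikov, Oscillation of functions with a
spectral gap, Proc. Natl. Acad. Sci. USA, 101 (2004) 5872--5873.

\bibitem{Garnett} J. Garnett, Bounded analytic functions, Academic Press,
New York, 1981.

\bibitem{Hormander} L. H\"ormander, The analysis of linear partial differential
operators, vol.~II, Springer, Berlin, 1983.

\bibitem{Hurwitz} A. Hurwitz, \"Uber die Fourierschen Konstanten integrierbarer
Funktionen, Math. Ann., 57 (1903) 425--446.

\bibitem{Koosis} P. Koosis, The logarithmic integral, vols. I and II, Cambridge
Univ. Press, 1988 and 1992.

\bibitem{Levin} B. Ya. Levin, Distribution of zeros of entire functions, AMS,
Providence, RI, 1980.

\bibitem{Logan} B. Logan, Properties of high-pass signals, Thesis, Columbia
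University, 1965.

\bibitem{MP} M. Mitkovski and A. Poltoratski, On the determinacy problem for
measures, Invent. Math., 202 (2015) 1241--1267; arXiv:1406.0025.

\bibitem{OU} I. Ostrovskii and A. Ulanovskii, On sign changes of tempered
distributions having a spectral gap at the origin, C. R. Math. Acad. Sci. Paris,
336 (2003) 325--330.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, Problems and theorems in analysis,
vol.~I, Springer, Berlin, 1972.

\bibitem{Sturm} C. Sturm, M\'emoire sur une classe d'\'equations \`a
diff\'erences partielles, J. Math. Pures Appl., 1 (1836) 373--444.

\end{thebibliography}
\end{document}
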